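\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\si}{\mathsf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
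\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Genus 2 curves with RM of any discriminant]{Generic models for genus 2 curves with real multiplication of any discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowan, Frengley and Martin found generic models for genus 2 curves with real multiplication for 14 discriminants by a computer search. We give one closed formula that works for every nonsquare discriminant $D$. The base of the family is a conic bundle over the Hilbert modular surface. We show that it has a rational section over a field $k$ of characteristic $0$ if and only if $D$ is a square in $k$ or a square modulo $16$. This determines the least number of parameters of a generic model. We also prove the conjecture of Cowan, Frengley and Martin for $D=40$.
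\end{abstract}

\maketitle

\section{Introduction}

Let $D>0$ be a nonsquare discriminant, not necessarily fundamental, and let $\calO_D$ be the quadratic order of discriminant $D$. All fields have characteristic $0$. A genus 2 curve has \emph{RM $D$} if its Jacobian carries a proper, Rosati-invariant action of $\calO_D$. Such curves give points of the Hilbert modular surface $Y_-(D)$, which is a double cover of the Humbert surface $\calH_D$. A general $k$-point of $Y_-(D)$ comes from a curve over $k$ only when its Mestre conic has a $k$-point. We denote the Mestre conic of the generic point by $L_D$.

Cowan, Frengley and Martin \cite[Theorem 1.1]{CFM} gave generic models for curves with RM $D$ when
\[
D\in\{5,8,12,13,17,21,24,28,29,33,37,44,53,61\}.
\]
Their main step is to bring $L_D$ to the shape $X^2-DY^2-q_DZ^2=0$. A non-constructive argument of Poonen shows that this is possible, and they find the change of variables by a search that is not known to terminate. We show that $q_D$, the change of variables and the Weierstrass equation are given by closed formulas for all $D$.

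Let $I_2,I_4,I_6,I_{10}\in\Q(\calH_D)$ represent the Igusa--Clebsch invariants of the generic point, and let $g,h\in\Q(\calH_D)$ be algebraically independent. For the thirty fundamental $D<100$, Elkies and Kumar \cite{EK} give such data with $\Q(\calH_D)=\Q(g,h)$. Let $T$ be the symmetric matrix with entries
\begin{equation}\label{eq:T}
\begin{aligned}
T_{11}&=-3I_2^3-140I_2I_4+800I_6,\\
T_{12}&=7I_2^2I_4+80I_4^2-30I_2I_6,\\
T_{13}&=-230I_2I_4^2-9I_2^2I_6+1040I_4I_6+108000I_{10},\\
T_{22}&=117I_2I_4^2-360I_4I_6-81000I_{10},\\
T_{23}&=-50I_2^2I_4^2+20I_4^3+321I_2I_4I_6-540I_6^2+24300I_2I_{10},\\
T_{33}&=-200I_2I_4^3+920I_4^2I_6-27I_2I_6^2+102600I_4I_{10}.
\end{aligned}
\end{equation}
This is the Gram matrix of the Mestre conic in the basis of \cite[\S4.1]{CFM}. Let $T^*$ be its adjugate, and let $M$ be Mestre's cubic form in the same basis (see \S\ref{sec:cov}). For a derivation $\partial$ put
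\[
\nabla I_j=\partial I_j-\frac j{10}\,\frac{I_j}{I_{10}}\,\partial I_{10},\qquad
\theta(\partial)=\bigl(\nabla I_2,\ 3\nabla I_4,\ 6\nabla I_6-2I_2\nabla I_4-I_4\nabla I_2\bigr)^t.
\]
With $\ba=\theta(\partial/\partial g)$ and $\bb=\theta(\partial/\partial h)$, set
\begin{equation}\label{eq:q}
\begin{gathered}
q_{11}=-\ba^tT^*\ba,\qquad q_{12}=-\ba^tT^*\bb,\qquad q_{22}=-\bb^tT^*\bb,\\
q_D=q_{11},\qquad \lambda_D=(q_{12}^2-q_{11}q_{22})/D.
\end{gathered}
\end{equation}
Finally, define the vectors
\[
\bv_1=T^*(q_{11}\bb-q_{12}\ba),\qquad \bv_2=Dz\,T^*\ba,\qquad \bv_3=q_{11}\det T\cdot(\ba\times\bb)
\]
and the binary sextic
\begin{equation}\label{eq:F}
F_D(x)=M\Bigl(\bigl(r(x^2+D)+2Dsx\bigr)\bv_1+\bigl(s(x^2+D)+2rx\bigr)\bv_2+(x^2-D)\bv_3\Bigr).
\end{equation}
Let $Y^\circ\subset Y_-(D)$ be the locus of curves with geometric automorphism group $\{\pm1\}$. Let $U\subset Y^\circ$ be the open set where $g$, $h$ and the $I_j$ are regular and none of $I_{10}$, $dg\wedge dh$, $q_D$ vanishes.

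\begin{thm}\label{thm:models}
Let $D>0$ be any nonsquare discriminant.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The functions $q_D$ and $\lambda_D$ are nonzero, and $\Q(Y_-(D))=\Q(\calH_D)(z)$ with $z^2=\lambda_D$. Over this field, the basis $\bv_1,\bv_2,\bv_3$ transforms $L_D$ into $X^2-DY^2-q_DZ^2=0$.
\item Let $\mathscr L_D\to U$ be the conic bundle $r^2-Ds^2=q_D$. For every field $k$ and every $(P,r,s)\in\mathscr L_D(k)$, the equation
\[
y^2=F_D(x)
\]
defines a genus $2$ curve with RM $D$ defined over $k$ and with moduli point $P$. The eigenforms of the RM are $(x\pm\sqrt D)\,dx/y$.
\item Every genus $2$ curve with RM $D$ over $k$ whose moduli point lies in $U$ is a quadratic twist of one of these curves. Two of them are $\bar k$-isomorphic exactly when their parameters have the same image in $\calH_D$.
\item As $g$, $h$ and the representatives $I_j$ vary, the sets $U$ cover $Y^\circ$.
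\end{enumerate}
\end{thm}

Applied to the data of \cite{EK}, this gives models for the sixteen fundamental $D<100$ left open in \cite{CFM}. It also needs no hypothesis on the geometric endomorphism ring, and it reaches every curve without extra automorphisms.

\subsection{The number of parameters}
The base $\mathscr L_D$ is a threefold. It can be replaced by a surface when $L_D$ has a point over the function field of $Y_-(D)$. By \cite[Theorem 1.8]{CFM} this happens for fundamental $D\equiv1\pmod 8$. We determine all cases, over all fields.

\begin{thm}\label{thm:split}
Let $D>0$ be a nonsquare discriminant and let $k$ be a field of characteristic $0$. The conic $L_D$ has a point over $k(Y_-(D))$ if and only if $D$ is a square in $k$ or a square modulo $16$.
\end{thm}

In particular, for fundamental $D$ one can replace $q_D$ by $1$ over $\Q$ only if $D\equiv 1\pmod 8$.

Following \cite[Remark 2.1]{CFM}, consider a family of genus 2 curves over a $k$-variety $\mathscr L$. We call it a \emph{generic model} if there is a dense open subset of $Y_-(D)$ with the following property: for every extension $k'/k$, each curve with RM $D$ over $k'$ and with moduli in that subset is geometrically isomorphic to the fibre at a point of $\mathscr L(k')$.

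\begin{cor}\label{cor:dim}
The least dimension of the base of a generic model over $k$ is $2$ if $D$ is a square in $k$ or modulo $16$, and is $3$ otherwise.
\end{cor}

The function $q_D$ matters only up to norms from $\Q(Y_-(D))(\sqrt D)$, and we do not claim that \eqref{eq:q} has the least possible degree. For $D=40$, the first fundamental discriminant missing from their list, a quadratic polynomial is conjectured in \cite[\S9]{CFM}. We prove that conjecture.

\begin{thm}\label{thm:40}
In the coordinates of Elkies--Kumar, $L_{40}$ is isomorphic over $\Q(Y_-(40))$ to
\[
X^2-40Y^2-(-15g^2+14h^2+10g+5)Z^2=0.
\]
\end{thm}

\subsection{An outline of the proofs}
The plane containing the Mestre conic of a curve is the projectivized tangent space of $\mathcal M_2$ at that curve. The tangent plane of $Y_-(D)$ is a line in this plane, and it meets the conic in the two points given by the eigenforms. Differentiating the invariants along $Y_-(D)$ therefore diagonalizes the conic (\S\S\ref{sec:tangent}--\ref{sec:models}).

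The conic splits exactly when the moduli stack has a line bundle on which $-1$ acts nontrivially. If $\sqrt D\notin k$, Hodge theory shows that such a bundle is flat along a family of modular curves that are not holomorphic in $Y_-(D)$. Relations in the groups $\Gamma_0(p)$ then force $D$ to be a square modulo $16$ (\S\ref{sec:split}). For $D=40$ we place the Mestre conic and the conjectured conic in a subgroup of the Brauer group of order at most $2$, and show that neither is split (\S\ref{sec:40}).

\subsection{Further remarks}
The closest earlier work is \cite{CFM}, which builds on the case $D=5$ in \cite{CM}. Models of $Y_-(D)$ with full level 2 structure for $D\le17$ appear in Frengley's appendix to \cite{BM}. The idea that the eigenforms cut out a point of degree $2$ on the conic is Poonen's \cite[Proposition 3.1]{CFM}. Locating the eigenforms from the tangent plane is due to Kumar and Mukamel \cite{KM}. Kieffer, Page and Robert \cite{KPR} expressed the derivatives of the Igusa invariants as covariants. Lemma \ref{lem:delta} is a form of their result, and we include an algebraic proof to fix the constants.

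Theorem \ref{thm:models} takes a model of $\calH_D$ as input, as does the method of \cite{CFM}. We have not expanded \eqref{eq:F} for individual $D$. The computations in this paper can be checked by hand.

\section{Background}

\subsection{Hilbert modular surfaces}\label{sec:hms}
Write $\calO=\calO_D$ and $K=\Q(\sqrt D)\subset\R$, and denote conjugation in $K$ by $\nu\mapsto\nu'$. Let $\calY/\Q$ be the smooth stack of pairs $(A,\iota)$, where $A$ is a principally polarized abelian surface and $\iota$ is a proper self-adjoint action of $\calO$. Its coarse space is $Y=Y_-(D)$. Over $\C$ it is the orbifold $\Gamma\backslash(\HH\times\HH^-)$ with $\Gamma=\SL_2(\calO)$; see \cite[\S3]{EK} and, for general orders, \cite[Theorem 2.2]{Bai}. Outside finitely many points, $\Aut(A,\iota)=\{\pm1\}$.

Let $\calE$ be the Hodge bundle, with fibres $H^0(A,\Omega^1)$. Over $K$ it is the sum of the two eigenbundles $\calE_+$ and $\calE_-$ of $\iota$, and Galois conjugation exchanges them.

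\subsection{Covariants and Mestre's construction}\label{sec:cov}
We write binary forms as polynomials in $x$. The symbol $(\ ,\ )_n$ denotes the $n$th transvectant, normalized as in \cite{Mes}. For a sextic $f$ put
\begin{gather*}
\si=(f,f)_4,\qquad y_1=(f,\si)_4,\qquad y_2=(\si,y_1)_2,\qquad y_3=(\si,y_2)_2,\\
\sA=(f,f)_6,\qquad \sB=(\si,\si)_4,\qquad \sC=(\si,(\si,\si)_2)_4.
\end{gather*}
Then $I_{10}$ is the discriminant, and
\begin{equation}\label{eq:IC}
I_2=-120\sA,\quad I_4=-720\sA^2+6750\sB,\quad I_6=8640\sA^3-108000\sA\sB+202500\sC.
\end{equation}
The $y_i$ are quadratic covariants of degrees $3,5,7$. Every quadratic covariant of degree at most $7$ is a combination of them with invariant coefficients \cite{Cle}. They are linearly independent when the curve $C\colon y^2=f(x)$ has $\Aut(C)=\{\pm1\}$ \cite{Mes}. The basis used in \cite[\S4.1]{CFM} is
\begin{gather*}
e_1=9000y_1,\qquad e_2=1350(I_2y_1+450y_2),\\
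e_3=(135I_2^2+6300I_4)y_1-60750I_2y_2-54675000y_3,
\end{gather*}
and $T_{ij}=(e_i,e_j)_2$. For $u=\sum\xi_ie_i$ we have $(u,u)_2=\xi^tT\xi$, and we define $M(\xi)=(f,u^3)_6$. The coefficients of $M$ are universal polynomials in $\Q[I_2,I_4,I_6,I_{10}]$, tabulated in the basis $y_i$ in \cite{Mes}.

We have $(u,u)_2=0$ exactly when $u=\ell^2$ for a linear form $\ell$, and $(f,\ell^6)_6$ is the value of $f$ at the zero of $\ell$. So the Mestre conic $\xi^tT\xi=0$ is $\PP H^0(C,\Omega^1)$. Moreover, if $x\mapsto\xi(x)$ is a quadratic parametrization of the conic, then $M(\xi(x))$ is $\GL_2(\bar k)$-equivalent to $f$.

\section{The Mestre conic and the tangent plane}\label{sec:tangent}

Let $f$ be a sextic with six distinct roots. The first order deformations of $C$ are the sextics $\dot f$ modulo $\mathfrak{gl}_2f$. This space is dual to the space of quadratic differentials $u\,dx^2/y^2$, $\deg u\le2$, under the pairing
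\[
\langle\dot f,u\rangle=\sum_{f(\rho)=0}\frac{u(\rho)\dot f(\rho)}{f'(\rho)^2}.
\]
Suppose that $C$ has RM $D$, with eigenforms $\ell_\pm\,dx/y$. Then the tangent space of $\calY$ at $C$ is the annihilator of $\ell_+\ell_-$. This reflects the fact that the period matrix is diagonal in the basis of eigenforms; see \cite[Theorem 1.11 and \S\S2--3]{KM}.

\begin{lemma}\label{lem:delta}
For each invariant $I$ of degree $j$ there is a quadratic covariant $\delta I$ of degree $j+1$ such that
\begin{equation}\label{eq:delta}
dI(\dot f)-\frac j{10}\,\frac I{I_{10}}\,dI_{10}(\dot f)=\langle\dot f,\delta I\rangle .
\end{equation}
Moreover $e_1=5\,\delta I_2$, $e_2=15\,\delta I_4$ and $e_3=5(6\,\delta I_6-2I_2\,\delta I_4-I_4\,\delta I_2)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:delta} vanishes on $\mathfrak{gl}_2f$, so it defines a rational covariant $\delta I$. Taking $\dot f=f/(x-\rho)$ for a root $\rho$ gives
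\begin{equation}\label{eq:root}
(\delta I)(\rho)=f'(\rho)\,dI\Bigl(\frac f{x-\rho}\Bigr)+\frac j{10}\,I\,f''(\rho).
\end{equation}
By interpolation, $\delta I$ is regular wherever $f$ has three distinct roots. The remaining sextics have codimension greater than $1$, so $\delta I$ is a polynomial. Hence there are constants $c_i$ with
\[
\delta\sA=c_1y_1,\qquad \delta\sB=c_2y_2+c_3\sA y_1,\qquad \delta\sC=c_4y_3+c_5\sA y_2+c_6\sB y_1+c_7\sA^2y_1.
\]

First take $f=15x^2+15ax^4+(b-3a^2)x^6$. Then $\si=6-18ax^2+2bx^4$, and
\begin{gather*}
\sA=30a,\qquad \sB=24b+54a^2,\qquad \sC=162a^3-216ab,\\
y_1=-12a+(8b-36a^2)x^2,\qquad y_2=48b-180a^2+(108a^3-48ab)x^2,\\
y_3(0)=1188a^3-432ab.
\end{gather*}
By \eqref{eq:root}, $(\delta I)(0)=3jI$. For $I=\sA,\sB$ this gives $c_1=-15$, $c_2=6$ and $c_3=-24/5$. For $I=\sC$, the coefficient of $ab$ gives $3c_4-10c_5+2c_6=27$.

Next take $f=x^6+20bx^3+1$, and put $m=(1+8b^2)/3$. Then $\si=6mx^2$, and
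\begin{gather*}
\sA=2-20b^2,\qquad \sB=6m^2,\qquad \sC=-6m^3,\\
y_1=12bmx,\qquad y_2=-2my_1,\qquad y_3=4m^2y_1.
\end{gather*}
The invariant $\sB^3-6\sC^2$ vanishes on this family. So $3\sB^2\delta\sB-12\sC\,\delta\sC$, which is a multiple of $x$, pairs to zero with $\dot f=x^3$. Since $\langle x^3,x\rangle=1/(600b^2-6)\ne0$, we get $\delta\sC=-\frac32m\,\delta\sB$. That is,
\[
(4c_4+6c_6)m^2-2c_5\sA m+c_7\sA^2=18m^2+\tfrac{36}5\sA m.
\]
As $\sA/m$ is not constant, $c_7=0$, $c_5=-18/5$ and $2c_4+3c_6=9$. With the earlier relation this gives $c_4=-9$ and $c_6=9$.

The operator $\delta$ obeys the Leibniz rule, so \eqref{eq:IC} yields
\begin{gather*}
\delta I_2=1800y_1,\qquad \delta I_4=90I_2y_1+40500y_2,\\
\delta I_6=(\tfrac{69}2I_2^2+510I_4)y_1+11475I_2y_2-1822500y_3.
\end{gather*}
The formulas for the $e_i$ follow.
\end{proof}

Let $P$ be a geometric point of $Y^\circ$ at which the $I_j$ are regular and $I_{10}\neq0$. Choose a sextic $f$ with invariants $I_j(P)$. Multiplying each $I_j$ by the $j$th power of a function multiplies $\nabla I_j$ by the same factor. So Lemma \ref{lem:delta} says that
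\begin{equation}\label{eq:theta}
\theta(v)=\tfrac15\bigl(\langle v,e_1\rangle,\langle v,e_2\rangle,\langle v,e_3\rangle\bigr)^t\qquad(v\in T_PY).
\end{equation}

\begin{prop}\label{prop:form}
The quadratic form $v\mapsto-\theta(v)^tT^*\theta(v)$ on $T_PY$ is nondegenerate. Its two isotropic lines are the annihilators of $\ell_+^2$ and $\ell_-^2$. The quadratics with coordinate vectors $T^*\theta(v)$, for $v\in T_PY$, make up the span of $\ell_+^2$ and $\ell_-^2$.
\end{prop}

\begin{proof}
Let $u_v$ be the quadratic with $(u_v,u)_2=\frac15\langle v,u\rangle$ for all $u$. By \eqref{eq:theta} its coordinate vector is $T^{-1}\theta(v)$. The form in question is therefore $-\det T\cdot(u_v,u_v)_2$. The map $v\mapsto u_v$ identifies $T_PY$ with the orthogonal complement of $\ell_+\ell_-$. This is the hyperbolic plane with isotropic basis $\ell_+^2,\ell_-^2$. In this plane, $u_v$ is a multiple of $\ell_\pm^2$ exactly when it is orthogonal to $\ell_\pm^2$.
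\end{proof}

\section{Models for genus 2 curves with RM $D$}\label{sec:models}

\begin{proof}[Proof of Theorem \ref{thm:models}]
(i) Write $\Q(Y)=\Q(\calH_D)(\sqrt\mu)$, and apply Proposition \ref{prop:form} at the generic point. In the basis $\partial/\partial g$, $\partial/\partial h$, the form has Gram matrix $(q_{ij})$, with entries in $\Q(\calH_D)$. Its isotropic lines are labelled by the eigenvalues $\pm\sqrt D$ of $\iota(\sqrt D)$.

An element of the absolute Galois group of $\Q(\calH_D)$ replaces $\iota$ by its conjugate exactly when it moves $\sqrt\mu$. So it exchanges the two lines exactly when it moves $\sqrt{D\mu}$. Hence $q_{12}^2-q_{11}q_{22}$ equals $D\mu$ times a nonzero square, which proves the claim about $\lambda_D$. As $Y$ is geometrically irreducible, $D\mu$ is not a square. The form is thus anisotropic, and $q_D\ne0$.

We use the identities $T^*T=\det T$ and
\[
(\ba^tT^*\ba)(\bb^tT^*\bb)-(\ba^tT^*\bb)^2=\det T\cdot(\ba\times\bb)^tT(\ba\times\bb).
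\]
They show that the $\bv_i$ are pairwise orthogonal for $T$. With $\kappa=D\lambda_Dq_D\det T$, they also give
\[
\bv_1^tT\bv_1=\kappa,\qquad \bv_2^tT\bv_2=-D\kappa,\qquad \bv_3^tT\bv_3=-q_D\kappa.
\]
This proves (i).

(ii) By Proposition \ref{prop:form}, $\lambda_D$ is a unit on $U$. Hence so are $z$ and $\kappa$, and the $\bv_i$ form a basis at each point of $U$. The coefficients $X,Y,Z$ of $\bv_1,\bv_2,\bv_3$ in \eqref{eq:F} satisfy
\[
X\pm\sqrt D\,Y=(r\pm s\sqrt D)(x\pm\sqrt D)^2,\qquad Z=x^2-D.
\]
Since $r^2-Ds^2=q_D\ne0$, they parametrize the conic. By \S\ref{sec:cov}, $y^2=F_D(x)$ is a genus 2 curve $C/k$, and over $\bar k$ it has an action $\iota$ with moduli point $P$. As $P$ is $k$-rational, every Galois conjugate of $\iota$ differs from $\iota$ by an automorphism of $C$. These automorphisms are $\pm1$, so $\iota$ is defined over $k$.

By Proposition \ref{prop:form}, the line $Z=0$ spanned by $\bv_1,\bv_2$ meets the conic in $\ell_+^2$ and $\ell_-^2$. So the eigenforms vanish at $x=\pm\sqrt D$.

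(iii) If $P\in U(k)$ comes from a curve over $k$, then the conic $X^2-DY^2=q_D(P)Z^2$ has a $k$-point. It then has one with $Z\ne0$, so $P$ lifts to $\mathscr L_D(k)$. All twists of a curve with automorphism group $\{\pm1\}$ are quadratic. The last assertion follows from (ii) and the Torelli theorem.

(iv) Let $P\in Y^\circ$. Then $I_{10}$ and at least one of $I_2,I_4,I_6$ are nonzero at $P$, since the point $(0:0:0:1)$ corresponds to $y^2=x^5-1$. Some monomial of degree $2$ in these nonzero invariants, with integer exponents, can be used to normalize the $I_j$ so that they are regular at $P$ and $I_{10}(P)\ne0$.

The map $Y^\circ\to\mathcal M_2$ is unramified, so two rational functions on $\mathcal M_2$ give \'etale coordinates $g,h$ at $P$. At most two lines in $T_PY$ are isotropic. After a $\Q$-linear change of $g,h$ we therefore have $q_D(P)\ne0$.
\end{proof}

\begin{rem}
On the curve $q_D=0$ we have $D\lambda_D=q_{12}^2$. So this curve has even contact with the branch curve, as was observed in examples in \cite[\S9]{CFM}.

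For a numerical check take $D=5$, where \cite{EK} gives
\[
(I_2,I_4,I_6,I_{10})=(24g+6,\ 9g^2,\ 81g^3+18g^2+36h,\ 4h^2).
\]
On the line $g=0$ we find $\ba=(24,0,0)^t$ and $q_5=-(5598720h^2)^2$. The polynomial $-6(10g+3)(15g+2)$ of \cite{CFM} takes the value $-36$ there, which is in the same square class.
\end{rem}

\section{Vanishing of the Mestre obstruction}\label{sec:split}

\subsection{Odd line bundles}
Call a line bundle on $\calY_k$ \emph{odd} if the automorphism $-1$ acts on its fibres by $-1$.

\begin{lemma}\label{lem:odd}
The conic $L_D$ has a $k(Y)$-point if and only if $\calY_k$ has an odd line bundle.
\end{lemma}

\begin{proof}
The conic pulls back to $\PP(\calE)$ on the stack. If $N$ is odd, then $\calE\otimes N$ descends to a vector bundle on $Y^\circ$, so $L_D$ is a projective line over $k(Y)$. Conversely, a $k(Y)$-point gives a line subbundle of $\calE$ over a dense open substack. Its saturation in $\calE$ is reflexive of rank one on a smooth stack. It is therefore a line bundle, and it is odd.
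\end{proof}

The abelianization of $\SL_2(\Z)$ is cyclic of order $12$. It is generated by $u_1$, where $u_m=\smat1m01$, and $-1$ has the class of $u_1^6$. Let $\chi_0\colon\SL_2(\Z)\to\frac14\Z/\Z$ be the character with $\chi_0(u_1)=\frac14$. It factors through $\SL_2(\Z/4)$, and $\chi_0(-1)=\frac12$.

\begin{prop}\label{prop:if}
If $D$ is a square in $k$ or modulo $16$, then $\calY_k$ has an odd line bundle.
\end{prop}

\begin{proof}
In the first case take $\calE_+$. In the second case the minimal polynomial of $(D+\sqrt D)/2$ has a root modulo $4$, so there is a ring homomorphism $\calO\to\Z/4$. The local system $A[4]\otimes_\calO\Z/4$ on $\calY$ is free of rank $2$. By the Weil pairing its determinant is the cyclotomic character.

Conjugation by $\diag(1,-1)$ changes the sign of $\chi_0$. So $\chi_0$ extends to a homomorphism $\GL_2(\Z/4)\to\Z/4\rtimes(\Z/4)^\times$ whose second component is the determinant. We obtain a $\mu_4$-torsor on $\calY$. The associated line bundle is odd because $\chi_0(-1)=\frac12$.
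\end{proof}

\subsection{Flatness along modular curves}
Identify $\HH\times\HH^-$ with $\HH\times\HH$ by conjugating the second variable. Then $\gamma\in\Gamma$ acts by $(z_1,z_2)\mapsto(\gamma z_1,\gamma'z_2)$, and the holomorphic coordinates of $\calY_\C$ are $z_1$ and $\bar z_2$. Put $\omega_j=dx_j\wedge dy_j/y_j^2$, where $z_j=x_j+iy_j$.

Fix $n\ge3$ and a smooth compactification $S$ of $X=\Gamma(n)\backslash(\HH\times\HH^-)$. The boundary curves span a negative definite subspace of $H^2(S,\R)$. So each algebraic line bundle on $X$ has a unique extension in $\Pic(S)\otimes\Q$ that is orthogonal to the boundary. We use these extensions to define intersection numbers $N\cdot N'$ of line bundles on $\calY_\C$.

We need Harder's description of the cohomology of $X$; see \cite[Chapter VI]{vdG} or \cite[Chapter III]{Fre}. It says that a real class of type $(1,1)$ on $S$ orthogonal to the boundary is represented on $X$ by a unique form
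\begin{equation}\label{eq:eta}
\eta=a_1\omega_1-a_2\omega_2+\operatorname{Re}\bigl(\varphi(z_1,z_2)\,dz_1\wedge dz_2\bigr).
\end{equation}
Here $a_j\in\R$, and $\varphi$ is a cusp form of weight $2$ for $\Gamma(n)$, holomorphic in $z_1,z_2$. Intersection numbers are the integrals of wedge products of these forms. The bundles $\calE_\pm$ are represented by $\omega_1/4\pi$ and $-\omega_2/4\pi$. Thus, if $\eta$ represents $N$, then $N\cdot\calE_+=N\cdot\calE_-$ holds if and only if $a_1=a_2$.

For totally positive $\nu\in\calO$ put
\begin{gather*}
Z_\nu=\{(\nu z,\nu'z):z\in\HH\},\\
\Gamma_\nu=\left\{\smat a{b\nu}{c\nu'}d: a,b,c,d\in\Z,\ ad-bc\nu\nu'=1\right\}.
\end{gather*}
The group $\Gamma_\nu\subset\Gamma$ preserves $Z_\nu$, and its action on $z$ identifies it with $\Gamma_0(\nu\nu')$. Let $w=\smat0{-1}10$.

\begin{lemma}\label{lem:chars}
Let $N$ be an odd line bundle on $\calY_\C$ with $N\cdot\calE_+=N\cdot\calE_-$. Then there are homomorphisms $\psi\colon\calO\to\R/\Z$ and $\chi_\nu\colon\Gamma_\nu\to\R/\Z$ such that:
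\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\chi_\nu(-1)=\frac12$;
\item $\chi_\nu$ takes the same value on elements of order $4$ that are conjugate in $\Gamma$;
\item $\chi_\nu(u_\nu)=\psi(\nu)$ and $\chi_\nu(wu_{\nu'}w^{-1})=\psi(\nu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\eta$ representing $N$ is $\Gamma$-invariant by uniqueness, and $a_1=a_2$. Regard $N$ as a $\Gamma$-equivariant smooth line bundle on $\HH\times\HH$, and choose an invariant unitary connection. Its Chern form differs from $\eta$ by the differential of a real $1$-form on $X$. By averaging we may take this $1$-form to be $\Gamma$-invariant. Adding a multiple of it to the connection, we arrange that the Chern form is exactly $\eta$.

Both $\omega_1-\omega_2$ and $dz_1\wedge dz_2$ restrict to zero on $Z_\nu$. So the connection is flat on the disc $Z_\nu$. The group $\Gamma_\nu$ acts on the line of flat sections by a unitary character, which we write additively as $\chi_\nu$.

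Part (a) holds because $N$ is odd. An element of order $4$ in $\Gamma_\nu$ has a unique fixed point in $\HH\times\HH$, and this point lies on $Z_\nu$. The value of $\chi_\nu$ is given by the action on the fibre of $N$ there. This proves (b).

For (c), integrate the Fourier series of $\varphi$ termwise in $z_1$ to obtain $\Phi$. Then $\eta=d\beta$, where
\[
\beta=a_1\Bigl(\frac{dx_1}{y_1}-\frac{dx_2}{y_2}\Bigr)+\operatorname{Re}(\Phi\,dz_2).
\]
The form $\beta$ is invariant under all $u_m$ with $m\in\calO$. Correcting the connection by $\beta$ gives a flat connection on all of $\HH\times\HH$. The $u_m$ act on its flat sections by a character $\psi(m)$.

Up to sign, $\chi_\nu(u_\nu)-\psi(\nu)$ is the integral of $\beta$ along the segment from $z$ to $z+1$ in $Z_\nu$, for any $z$. This integral tends to $0$ as $\operatorname{Im}z\to\infty$. Hence $\chi_\nu(u_\nu)=\psi(\nu)$. Finally, $w$ preserves the connection and maps $Z_{\nu'}$ onto $Z_\nu$. So $\chi_\nu(wu_{\nu'}w^{-1})=\chi_{\nu'}(u_{\nu'})=\psi(\nu')$.
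\end{proof}

\begin{prop}\label{prop:onlyif}
Suppose that $D$ is not a square modulo $16$. Then every odd line bundle $N$ on $\calY_\C$ satisfies $N\cdot\calE_+\ne N\cdot\calE_-$.
\end{prop}

\begin{proof}
Suppose that equality holds, and take $\psi$ and $\chi_\nu$ from Lemma \ref{lem:chars}. Multiply them all by $3$. Then (a)--(c) still hold, and each $\chi_\nu$ kills the elements of order $3$. Since $\Gamma_1=\SL_2(\Z)$, part (a) now gives $\psi(1)=\pm\frac14$.

Let $\nu\in\calO$ be totally positive with odd prime norm $p$. The character $\chi_\nu-\chi_0$ of $\Gamma_0(p)$ factors through $\Gamma_0(p)/\{\pm1\}$. In the standard presentation of this Fuchsian group, the parabolic and elliptic generators have sum zero in the abelianization. The parabolic generators may be taken conjugate to $u_1$ and $wu_pw^{-1}$. They correspond to $u_\nu$ and $wu_{\nu'}w^{-1}$ in $\Gamma_\nu$. So they contribute
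\[
\psi(\nu)+\psi(\nu')-\frac{p+1}4=\pm\frac{\Tr\nu}4-\frac{p+1}4 .
\]
Generators of order $3$ contribute nothing.

There are no generators of order $2$ if $p\equiv3\pmod4$. If $p\equiv1\pmod 4$ there are two, represented in $\Gamma_\nu$ by
\[
R_\pm=\begin{pmatrix}\pm r&-m\nu\\ \nu'&\mp r\end{pmatrix},\qquad r,m\in\Z,\quad r^2+1=mp.
\]
Each contributes an element of $\frac12\Z/\Z$. Their images in $\Gamma_0(p)$ are both conjugate to $w$ in $\SL_2(\Z)$. So by (b), the two contributions cancel if $R_+$ and $R_-$ are conjugate in $\Gamma$. We conclude that
\begin{equation}\label{eq:cong}
\Tr\nu\equiv p+1\pmod4
\end{equation}
whenever $p\equiv3\pmod 4$, or $R_+$ and $R_-$ are conjugate in $\Gamma$.

We now find $\nu$ violating \eqref{eq:cong}. By hypothesis $D\equiv5\pmod8$ or $D\equiv8,12\pmod{16}$, so the conductor $c$ of $\calO$ is odd. We use the fact that every ray class of a number field contains infinitely many primes of degree one.

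\emph{Case $D\equiv5\pmod8$.} Choose $a\in\{1,3\}$ with $(a^2-D)/4\equiv3\pmod4$. There is a totally positive $\nu$ of prime norm $p$ with $\nu\equiv(a+\sqrt D)/2\pmod 4$ and $\nu\equiv1\pmod c$. Then $\nu\in\calO$, $p\equiv3\pmod4$ and $\Tr\nu$ is odd. This contradicts \eqref{eq:cong}.

\emph{Case $D=4d$ with $d\equiv2\pmod4$.} Choose $\nu$ in the same way with $\nu\equiv1+\sqrt d\pmod4$. Then $p\equiv3$ and $\Tr\nu\equiv2\pmod4$, again a contradiction.

\emph{Case $D=4d$ with $d\equiv3\pmod4$.} The ideal $\mathfrak p=(2,1+\sqrt d)$ of $\calO$ satisfies $\mathfrak p^2=2\calO$. So the module $\Lambda=\mathfrak p+\mathfrak pi\subset K(i)$ carries the perfect alternating $\calO$-valued form $[\xi,\xi_1]=\frac12\operatorname{Im}(\bar\xi\xi_1)$.

Choose an integer $\xi$ of $K(i)$ with $\xi\equiv1+\sqrt d\pmod{16}$ and $\xi\equiv1\pmod c$, such that $(\xi)$ is $\mathfrak p$ times a prime of degree one and norm $p$. The congruences give $\xi\in\Lambda$. Put $\nu'=[\xi,i\xi]=\xi\bar\xi/2$. This element of $\calO$ is totally positive of norm $p$, and $p\equiv1\pmod4$ because $p$ splits in $\Q(i)$. Also $\nu'\equiv\frac{1+d}2+\sqrt d\pmod 4$. So $\Tr\nu\equiv0\pmod4$, and \eqref{eq:cong} fails.

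It remains to show that $R_+$ and $R_-$ are conjugate. The ideal $[\xi,\Lambda]$ contains the maximal ideal $(\nu')$. If they were equal, then $\xi\in\nu'\Lambda$, and $\nu'^2$ would divide $[\xi,i\xi]=\nu'$. So there is $\xi_1\in\Lambda$ with $[\xi,\xi_1]=1$, and $\xi,\xi_1$ is a basis of $\Lambda$.

In this basis, multiplication by $i$ has a matrix $\smat r*{\nu'}{-r}$ of determinant $1$. Adding a multiple of $\xi$ to $\xi_1$ changes $r$ by any given multiple of $\nu'$. As $\calO/\nu'=\Z/p$, we may assume $r\in\Z$, and then the matrix is $R_+$. Complex conjugation on $\Lambda$ is an element of $\GL_2(\calO)$ of determinant $-1$ that conjugates $R_+$ to $-R_+$. The matrix $\diag(1,-1)$ conjugates $-R_+$ to $R_-$. Their product lies in $\Gamma$, as required.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:split} and Corollary \ref{cor:dim}}

\begin{proof}[Proof of Theorem \ref{thm:split}]
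The ``if'' part follows from Lemma \ref{lem:odd} and Proposition \ref{prop:if}.

Conversely, suppose that $\sqrt D\notin k$ and that $\calY_k$ has an odd line bundle $N$. We may assume that $k$ is a finitely generated subfield of $\C$. Choose $\sigma\in\Aut(\C/k)$ with $\sigma\sqrt D=-\sqrt D$. The cover of $\calY_k$ by full level $n$ structures is a smooth surface over $k$, and its complex components are copies of $X$. Choose a smooth compactification of it over $k$.

Then $\sigma$ preserves the boundary and the intersection pairing, fixes $N$, and exchanges $\calE_+$ and $\calE_-$. All components give the same intersection numbers, so $N\cdot\calE_+=N\cdot\calE_-$. By Proposition \ref{prop:onlyif}, $D$ is a square modulo $16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The base of a generic model dominates $\calH_D$, so it has dimension at least $2$. Theorem \ref{thm:models} gives a base of dimension $3$. When $L_D$ has a $k(Y)$-point, restricting to a rational section of $\mathscr L_D$ gives a base of dimension $2$.

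Conversely, suppose that a generic model has a base $\mathscr L$ of dimension $2$. Let $k'$ be the function field of $L_D$ over $k(Y)$. The generic point of $Y_k$ comes from a curve over $k'$, so it lifts to a $k'$-point of $\mathscr L$. The residue field $k_0\subset k'$ of the image of this point contains $k(\calH_D)$ and splits the Mestre conic. It has transcendence degree at most $2$, so it is algebraic over $k(\calH_D)$. Since $k(Y)$ is algebraically closed in $k'$, we get $k_0\subset k(Y)$. Now apply Theorem \ref{thm:split}.
\end{proof}

\section{On the polynomial $q_{40}$}\label{sec:40}

Let $\alpha\in\Br\Q(Y)$ be the class of $L_D$. We begin with a lemma that holds for every $D$.

\begin{lemma}\label{lem:val}
Let $v$ be a discrete valuation of $\Q(Y)$ that is trivial on $\Q$. If the centre of $v$ on $Y$ is a curve, then $\alpha$ is unramified at $v$. If $v$ has no centre on the open surface $Y$, then $\alpha$ vanishes over the completion at $v$.
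\end{lemma}

\begin{proof}
The bundle $\PP(\calE)$ descends to a smooth conic bundle over the locus where $\Aut(A,\iota)=\{\pm1\}$. The complement of this locus is finite, which gives the first claim.

In the second case, consider $(A,\iota)$ over an algebraic closure of the completion. It does not have good reduction. The character group $\Xi$ of the toric part of its reduction is an $\calO$-module, so $\Xi\otimes\Q$ is a line over $K$. For each Galois element $\sigma$, an isomorphism ${}^\sigma(A,\iota)\to(A,\iota)$ induces an $\calO$-linear automorphism of $\Xi$. This automorphism preserves the positive definite monodromy pairing, so it is $\pm1$. Exactly one of the two isomorphisms induces $+1$. These isomorphisms form a descent datum. So $A$ descends to the completion, and the conic splits there.
\end{proof}

\subsection{The Elkies--Kumar model}
From now on $D=40$, so $K=\Q(\sqrt{10})$. Put
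\begin{gather*}
b_1=g^2-h^2-1,\qquad b_2=(3g+1)^2(g^2-2g+2)+h^2(8h^2-17g^2+12g-8),\\
\lambda=b_1b_2,\qquad l_\pm=h\pm(g-1),\qquad d=l_+l_-/2,\qquad q=-15g^2+14h^2+10g+5.
\end{gather*}
We use the following results of \cite[\S17]{EK}.
\begin{enumerate}[label=(E\arabic*)]
\item The surface $Y$ is birational over $\Q$ to $z^2=\lambda$, which is a K3 surface of geometric Picard number $19$.
\item The map from the $(g,h)$-plane to $\calH_{40}\subset\mathcal A_2$ is the period map of the lattice polarized family of elliptic K3 surfaces with fibres $E_7$, $D_5$, $A_4$. In suitable coordinates $x,y,t$ this family is
\begin{equation}\label{eq:K3}
\begin{aligned}
y^2={}&x^3+t\bigl(g^2t+(4d+1)(1-t)\bigr)x^2\\
&+4dt^2(t-1)^2\bigl(gt+(d+1)(1-t)\bigr)x+4d^2t^3(t-1)^4.
\end{aligned}
\end{equation}
\end{enumerate}
Let $W\subset\mathbb A^2$ be the open set $\lambda l_+l_-\ne0$. Let $V\to W$ be the \'etale double cover $z^2=\lambda$, and let $\tau$ be its involution. Direct calculation gives
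\begin{align}
32b_2&=(16h^2-17g^2+12g-8)^2-g(g-8)^3,\label{eq:id1}\\
b_2&=18-2g&&\text{on }b_1=0,\label{eq:id2}\\
b_1&=2(g-1),\quad b_2=2(g+1)^3,\quad q=-(g-1)(g+19)&&\text{on }l_\pm=0,\label{eq:id3}\\
\lambda&=10\bigl(h(g-8)(g-9)/70\bigr)^2&&\text{on }q=0.\label{eq:id4}
\end{align}
The quartic $b_2$ is geometrically irreducible. Indeed, it is irreducible as a quadratic in $h^2$ by \eqref{eq:id1}, and $b_2(g,0)$ is not a square.

By \eqref{eq:id3}, each line $l_\pm=0$ has a single valuation $v_\pm$ of $\Q(V)$ above it, and $v_\pm(l_\pm)=1$. Its residue field is a rational function field $\Q(e)$, in which
\begin{equation}\label{eq:res}
\begin{gathered}
g=\frac{e+e^{-1}}2,\qquad b_1=\frac{(e-1)^2}e,\qquad z=\frac{(e-1)(e+1)^3}{2e^2},\\
q=-\frac{(e-1)^2\bigl((e+19)^2-360\bigr)}{4e^2}.
\end{gathered}
\end{equation}

Let $\mathscr B\subset\Br\Q(V)$ be the group of quaternion classes $(10,u)$, $u\in\Q(V)^\times$, that are unramified along every curve on $V$ and vanish over the completions at $v_+$ and $v_-$.

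\begin{lemma}\label{lem:inB}
The classes $\alpha$ and $(10,q)$ are nonzero elements of $\mathscr B$.
\end{lemma}

\begin{proof}
By \eqref{eq:id4}, the residue field of each component of $q=0$ on $V$ contains $\sqrt{10}$. So $(10,q)$ is unramified on $V$. By \eqref{eq:res} and the identity $-1=3^2-10$, the reduction of $q$ at $v_\pm$ is a norm from $K(e)$. So $(10,q)$ vanishes over both completions.

The point $(-\frac13,0)$ is a node of $\lambda=0$, and $q$ vanishes there to order $1$. The exceptional curve above it on the double plane is a smooth conic over $\Q$. Hence $(10,q)$ has the nontrivial residue $10$ along this curve, and $(10,q)\neq0$.

The class $\alpha$ has the form $(10,u)$ by Theorem \ref{thm:models}, and it is nonzero by Theorem \ref{thm:split}. By Lemma \ref{lem:val}, it remains to show that every curve on $V$ has a curve as its centre on $Y$, and that $v_\pm$ have no centre on $Y$.

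Let $\mathcal W$ be the moduli space of complex Weierstrass K3 surfaces with at most rational double points. By \cite[Theorem 7.9]{OO}, the period map identifies $\mathcal W$ with an arithmetic quotient, and it identifies Miranda's GIT compactification \cite{Mir} with the Baily--Borel compactification. Let $\mathcal F$ be the period space of the lattice polarized family in (E2). The maps $Y\to\mathcal A_2\leftarrow\mathcal F\to\mathcal W$ are induced by inclusions of symmetric domains, so they are finite. We may therefore check both claims with $\mathcal W$ in place of $Y$.

Over $W$ we have $d(g-d-1)=db_1/2\neq0$. The discriminant of \eqref{eq:K3} is then $t^6(t-1)^4$ times a polynomial of degree $5$. It vanishes to order less than $12$ at every point of $\PP^1$, so we get a morphism $W_\C\to\mathcal W$.

This morphism has finite fibres. Indeed, an elliptic surface has finitely many singular fibres, so there are finitely many choices for the coordinate $t$. Given $t$, the expansions of $c_4,c_6$ at $t=1,0,\infty$ determine the point
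\[
\bigl(g^2:2d-1:d(g-d-1)\bigr)\in\PP(1,1,2).
\]
So there are fixed constants $\kappa_1,\kappa_2$ such that $g=\pm\kappa_1\mu$, $2d=1+\kappa_2\mu^2$ and $d(g-d-1)=\mu^4$ for some $\mu$. The last equation is a polynomial equation in $\mu$ with constant term $-\frac34$. It has finitely many solutions, which proves the first claim.

For $d=0$, equation \eqref{eq:K3} becomes $y^2=x^2(x+G)$ with $G=t(g^2t+1-t)$. For general $g$, the binary quartic $G$ has two simple zeros and a double zero at $\infty$. So $(c_4,c_6)$ vanish to orders $(4,6)$ at $\infty$ and to lower orders elsewhere. By Miranda's criterion \cite{Mir}, this pair is semistable but not stable. Its image in the GIT quotient thus lies outside $\mathcal W$, which proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:40}}

\begin{lemma}\label{lem:pic}
The group $\Pic V_K$ is finitely generated of rank at most $1$, and it has no $2$-torsion.
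\end{lemma}

\begin{proof}
The sextic $\lambda=0$ has nodes at $(-\frac13,0)$ and, by \eqref{eq:id2}, at $(9,\pm\sqrt{80})$. By \eqref{eq:id1} it has ordinary cusps at $(8,\pm\sqrt{125/2})$. The curves $b_1=0$ and $b_2=0$ are smooth at infinity, and they meet there only at $(1:\pm1:0)$. By B\'ezout's theorem and symmetry they meet with multiplicity $3$ at each of these points, which are therefore of type $A_5$.

These singularities give $3+4+10=17$ exceptional curves on the K3 surface. With the pullback of the line at infinity, we get $18$ independent classes supported outside $V$. The first claim now follows from (E1).

Since $\Pic W_K=0$, the involution $\tau$ acts on $\Pic V_K$ by $-1$. Let $Z$ be a divisor whose class is $2$-torsion. Then $Z-\tau Z=\dv\phi$ for some function $\phi$. The norm $u=\phi\cdot\tau\phi$ is a unit on $W_K$, and $(\lambda,u)=0$ in $\Br K(g,h)$.

Squares of units on $W_K$ and $-\lambda=z\cdot\tau z$ are norms of units on $V_K$. Rescaling $\phi$, we may therefore assume that $u=c\,b_1^al_+^il_-^j$ with $c\in K^\times$ and $a,i,j\in\{0,1\}$. By \eqref{eq:id3}, the residues of $(\lambda,u)$ along $l_\pm=0$ force $i=j=0$. By \eqref{eq:id2}, the residue along $b_1=0$ is $c(2g-18)^a$. It is trivial only if $a=0$ and $c$ is a square.

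We may thus assume $u=1$. By Hilbert's Theorem 90, $Z$ is linearly equivalent to a $\tau$-invariant divisor. Such a divisor is pulled back from $W_K$, so it is principal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:40}]
By Lemma \ref{lem:inB} it suffices to show that $\mathscr B$ has order at most $2$.

Let $\sigma$ generate the Galois group of $K/\Q$. If $(10,u)\in\mathscr B$, then $\dv u=Z+\sigma Z$ for some divisor $Z$ on $V_K$. Sending $(10,u)$ to the class of $Z$ defines a homomorphism
\[
\mathscr B\longrightarrow\ker\bigl(1+\sigma\mid\Pic V_K\bigr)\big/(1-\sigma)\Pic V_K.
\]
By Lemma \ref{lem:pic} the target has order at most $2$. If $(10,u)$ lies in the kernel, then $u$ is a norm from $K(V)$ times a unit on $V$. So we may assume that $u$ is a unit.

Every curve of the double plane outside $V$ is stable under $\tau$. For the line at infinity this holds because the leading form $(g^2-h^2)^2(9g^2-8h^2)$ of $\lambda$ is not a square. Hence $\tau u/u$ is constant, so $\tau u=\pm u$. Up to squares we can therefore write $u=c\,z^bb_1^al_+^il_-^j$ with $c\in\Q^\times$ and $a,b,i,j\in\{0,1\}$.

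The class $(10,u)$ vanishes over the completions at $v_\pm$. Its residues there give $i=j=0$, and then $(10,cz^bb_1^a)=0$ in $\Br\Q(e)$. By \eqref{eq:res}, the residue at $e=1$ gives $b=0$, and the residue at $e=0$ gives $a=0$. Then $(10,c)=0$. The homomorphism is thus injective, and $\alpha=(10,q)=(40,q)$.
\end{proof}

\end{document}
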